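\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\T}{\mathcal T}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Almost loop-finite algebras]{Almost loop-finite algebras have linear growth}
\author{Claude}
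\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16G70, 16G30, 16S85}
\keywords{Infinite radical, generalized standard components, generic bricks, tubular algebras, growth of tame algebras}

\begin{abstract}
We prove a dichotomy for tame algebras over an algebraically closed field. The quotient by the annihilator of a generalized standard stable tube, or of a generic brick, is either tame concealed, or tubular, or of exponential growth. We use it to characterize the algebras for which, in each dimension, almost no indecomposable module has a non-zero endomorphism in the infinite radical. Their one-parameter families all come from finitely many tame concealed and tubular quotients, so they have linear growth. In particular, an algebra whose Auslander-Reiten components are all generalized standard has linear growth. We show that it is domestic if and only if its infinite radical is nilpotent.
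\end{abstract}

\maketitle

Several well understood classes of algebras are singled out by asking that the infinite radical of the module category vanish on a prescribed part of it. Vanishing inside an Auslander-Reiten component defines the generalized standard components \cite{Sk94a}. Vanishing along all cycles defines the cycle-finite algebras \cite{AS90}. Vanishing outside the left and right parts defines the almost laura algebras of Smith \cite{Smith}, whose paper closes with results on cycle-finiteness, domesticity and nilpotency of the infinite radical. Behind these notions lies a common question: how far does such a local condition control the whole representation theory?

For cycle-finite algebras the answer is due to Skowro\'nski \cite{Sk95}. Their stable tubes come from tame concealed and tubular algebras, they have polynomial growth, and they are domestic exactly when the infinite radical is nilpotent. Two weaker conditions are just as natural. One asks that every component be generalized standard. The other, called loop-finiteness, asks only that $\rad^\infty(M,M)=0$ for every indecomposable $M$ (see \cite{Sk94b}). For strongly simply connected algebras, each of them is equivalent to polynomial growth \cite{Sk97}. For arbitrary algebras they force tameness but, to our knowledge, the one-parameter families had not been described. The difficulty is that a generalized standard stable tube by itself says little: every algebra is a quotient of one having a faithful tube of this kind \cite{Sk01}. Such tubes are left as building blocks in the general structure theory of \cite{MS19}.

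We show that tameness removes this difficulty. If $A$ is tame and $I$ is the annihilator of a generalized standard stable tube or of a generic brick, then $A/I$ is tame concealed, tubular, or of exponential growth (see (\ref{dichotomy})). No hypothesis is made on the quiver or the global dimension of $A$. It is known that tameness is detected by the homogeneous tubes (see \cite{CB88} and, for the converse, \cite{CCWX}). We deduce that these tubes are almost all generalized standard, in each dimension, if and only if they come from finitely many tame concealed and tubular quotients, and that the growth is then linear (see (\ref{main})). This covers both weaker conditions above. It also bears on the old question whether polynomial growth (see \cite{Sk90}) is always linear. We answer it positively for the families of bricks over any algebra (see (\ref{bricks})), but we do not settle it for the other families.

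Our method is to invert a projective presentation of one member of a family of bricks. For tame hereditary algebras this idea is due to Crawley-Boevey \cite{CB91a}, who obtained hereditary orders in this way; see also \cite{GL91}. In general we obtain an order over an affine curve, which may be singular. If it is hereditary, we reach a theorem of Reiten and Skowro\'nski \cite{RS00}. If it is not, a theorem of Drozd \cite{D91} leads to exponential growth. The nodal curves of Burban and Drozd \cite{BD11} are the model for this second case.

Section \ref{prelim} collects notation and the results that we quote. Section \ref{definition} introduces almost loop-finite algebras and gives examples. The order attached to a generic brick is constructed in Section \ref{order}, and the dichotomy is proved in Section \ref{dich}. Section \ref{growth} contains the applications to growth, to bricks and to the nilpotency of the infinite radical.

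\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $k$. The letters $A$ and $B$ denote basic finite dimensional $k$-algebras. Modules are left modules, and are finite dimensional unless the context says otherwise. We write $D=\Hom_k(-,k)$ and $[X,Y]=\dim_k\Hom(X,Y)$, and $\tau$ is the Auslander-Reiten translation. \textbf{Almost all} means all but finitely many, up to isomorphism. A \textbf{brick} is a module whose endomorphism ring is a division ring. Our general reference is \cite{ARS}.

If $P_1\to P_0\to M\to 0$ is a minimal projective presentation, then by \cite[(1.4)]{AR85}
\begin{equation}\label{AR}
[M,X]-[X,\tau M]=[P_0,X]-[P_1,X].
\end{equation}
Recall that $\pd M\le 1$ if and only if $\Hom(DA,\tau M)=0$, and that in this case $\Ext^1(M,X)\cong D\Hom(X,\tau M)$. Dually, $\id M\le1$ if and only if $\Hom(\tau^{-1}M,A)=0$, and then $\Ext^1(X,M)\cong D\Hom(\tau^{-1}M,X)$. For any $M$, the vanishing of $\Hom(\tau^{-1}M,X)$ implies that of $\Ext^1(X,M)$.

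The \textbf{infinite radical} $\rad^\infty(\md A)$ is the intersection of the powers of the radical of $\md A$. A component $\mathcal C$ of the Auslander-Reiten quiver $\Gamma(\md A)$ is \textbf{generalized standard} if $\rad^\infty(X,Y)=0$ for all $X,Y$ in $\mathcal C$. A stable tube is generalized standard if and only if the modules on its mouth are pairwise orthogonal bricks \cite[(5.3)]{Sk94a}. An \textbf{external short path} of $\mathcal C$ is a pair of non-zero morphisms $X\to Y\to Z$ between indecomposables, with $X,Z$ in $\mathcal C$ and $Y$ not in $\mathcal C$. If $B$ is a quotient of $A$, then $\rad^\infty(\md B)\subseteq\rad^\infty(\md A)$. Moreover, an almost split sequence of $\md A$ whose terms are $B$-modules is almost split in $\md B$.

A \textbf{family} of rank $d$ is an $A$-$R$-bimodule $L$ which is free of rank $d$ over $R=k[x,f^{-1}]$, for some non-zero polynomial $f$. Its \textbf{points} are the $\nu\in k$ with $f(\nu)\ne0$, and its \textbf{fibres} are the modules $L/(x-\nu)L$. The algebra $A$ is \textbf{tame} if, for each $d$, almost all indecomposables of dimension $d$ are fibres of finitely many families. The least number of families needed is written $\mu_A(d)$. By \cite{D80}, every algebra is either tame or wild, and not both. A tame algebra is \textbf{domestic}, of \textbf{linear growth} or of \textbf{polynomial growth} if $\mu_A(d)$ is bounded by a constant, a linear function or a polynomial, respectively. We say that it has \textbf{exponential growth} if there is $c>1$ with $\sum_{d\le n}\mu_A(d)\ge c^n$ for all large $n$.

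A \textbf{generic} module is an indecomposable module of infinite dimension which has finite length over its endomorphism ring. This length is its \textbf{endolength}.

\begin{thm}[{\cite[(4.4), (5.4)]{CB91b}}]\label{CB}
Let $A$ be tame. There are only finitely many generic $A$-modules of each endolength. To each generic module $G$ one can attach a family $L_G$, of rank equal to the endolength of $G$, so that the following hold.
\begin{enumerate}
\item[(a)] $L_G\otimes_Rk(x)\cong G$.
\item[(b)] The functor $L_G\otimes_R-$ preserves indecomposability and almost split sequences, and sends non-isomorphic modules to non-isomorphic modules.
\item[(c)] For each $d$, almost all indecomposables of dimension $d$ have the form $L_G/(x-\nu)^jL_G$ for some $G$, $\nu$ and $j$.
\end{enumerate}
\end{thm}

When $G$ is fixed, we put $M_\nu[j]=L_G/(x-\nu)^jL_G$ and $M_\nu=M_\nu[1]$, and we call the $M_\nu$ the fibres of $G$. For fixed $\nu$, the $M_\nu[j]$ form a homogeneous tube with mouth $M_\nu\cong\tau M_\nu$. For $i\le j$, we identify $M_\nu[i]$ with the submodule $(x-\nu)^{j-i}M_\nu[j]$ of $M_\nu[j]$.

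The module $L_G$ embeds in $\prod_jM_\nu[j]$, and also in the product of any infinite set of fibres. Hence $\ann G$ is the annihilator of each of these tubes, and also of any infinite set of fibres.

\begin{lemma}\label{lifting}
Let $M=M_\nu$, and let $Y$ be an indecomposable module not isomorphic to any $M[j]$ with $j\ge2$. Every non-isomorphism $f:Y\to M$ factors through each projection $\pi_j:M[j]\to M$. In particular, $\rad^\infty(M,M)=\rad\End(M)$.
\end{lemma}

\begin{proof}
Suppose that $f=\pi_jg$, as holds for $j=1$. Then $g$ is not a retraction. So it factors through the right almost split morphism $(p,i):M[j+1]\oplus M[j-1]\to M[j]$, where $p$ is the projection and $i$ the inclusion. Since $\pi_jp=\pi_{j+1}$ and $\pi_ji=0$, the morphism $f$ factors through $\pi_{j+1}$. For the last claim, note that $\pi_j$ is a composite of $j-1$ irreducible morphisms.
\end{proof}

\begin{lemma}\label{count}
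Let $A$ be tame, and let $W_1,\dots,W_r$ be families of rank $d$ whose fibres, taken all together, are indecomposable and pairwise non-isomorphic. Then $\mu_A(d)\ge r$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_s$ be families covering almost all indecomposables of dimension $d$. For each $i$ there is a $j$ such that infinitely many fibres of $V_j$ are isomorphic to fibres of $W_i$. By Chevalley's theorem, the points of $V_j$ where this happens form a constructible set, which is therefore cofinite. So different indices $i$ give different indices $j$.
\end{proof}

We need the following facts from \cite[(4.3), (5.2)]{R84}; for the growth, see also \cite{Sk90}.

\begin{prop}\label{tubular}
Let $B$ be tame concealed or tubular.
\begin{enumerate}
\item[(a)] The stable tubes of $\Gamma(\md B)$ are generalized standard, and the sincere ones are faithful.
\item[(b)] The Euler form of $B$ has a sincere positive radical vector. Each such vector is the dimension vector of infinitely many indecomposables.
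\item[(c)] If $B$ is tame concealed, then $\mu_B(d)\le1$ for all $d$, and its tubes are pairwise orthogonal.
\item[(d)] If $B$ is tubular, then it has linear growth, it is not domestic, and it has a tame concealed quotient. Moreover, $\rad^\infty(\md B)$ is not nilpotent.
\end{enumerate}
\end{prop}

\begin{thm}[{\cite{RS00}, see also \cite{JMS}}]\label{RS}
If $B$ is connected and $\Gamma(\md B)$ has a sincere stable tube without external short paths, then $B$ is concealed canonical.
\end{thm}

A tame concealed canonical algebra, that is, a concealed canonical algebra of tame type, is either tame concealed or tubular \cite{LP99}.

Finally, a \textbf{complete order} is a $k[[t]]$-algebra $\Omega$ which is free of finite rank over $k[[t]]$ and such that $\Omega\otimes_{k[[t]]}k((t))$ is semisimple. A hereditary complete order is Morita equivalent to a product of completed path algebras of oriented cycles (see \cite[\S39]{Reiner}). Its corners $e\Omega e$ are therefore hereditary too. One calls $\Omega$ \textbf{nodal} if it is contained in a hereditary complete order $H$ such that $\rad H=\rad\Omega$ and $H\otimes_\Omega S$ has length at most two over $\Omega$ for every simple $\Omega$-module $S$.

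\begin{thm}[{\cite{D91}, see also \cite{BD04}}]\label{Drozd}
If a complete order is not nodal, then its category of finite dimensional modules is wild.
\end{thm}

\section{Almost loop-finite algebras: definition and examples}\label{definition}

The growth of an algebra ignores finitely many modules in each dimension. We weaken loop-finiteness accordingly.

\begin{defin}
An algebra $A$ is \textbf{almost loop-finite} if, for each $d$, almost all indecomposable $A$-modules $M$ of dimension $d$ satisfy $\rad^\infty(M,M)=0$.
\end{defin}

\begin{prop}\label{first}
The following are equivalent for an algebra $A$.
\begin{enumerate}
\item[(a)] $A$ is almost loop-finite.
\item[(b)] $A$ is tame, and almost all fibres of each generic module are bricks.
\item[(c)] For each $d$, almost all indecomposables of dimension $d$ lie in generalized standard components.
\end{enumerate}
\end{prop}

\begin{proof}
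(a) implies (b). Suppose that $A$ is wild. Then there is an exact faithful functor $F:\md k\langle\alpha,\beta\rangle\to\md A$ which multiplies dimensions by a constant, preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules.

Let $X_\nu[j]=k^j\oplus k^j$, where $\alpha$ and $\beta$ kill the second summand and map the first to the second by the identity and by a Jordan block of eigenvalue $\nu$, respectively. These modules are indecomposable. The projections $X_\nu[j+1]\to X_\nu[j]$ are surjective on socles. So the inclusion of the socle $S$ in $X_\nu[1]$ factors as
\[
S\to X_\nu[j]\to X_\nu[j-1]\to\cdots\to X_\nu[1]
\]
for every $j$. The top of $X_\nu[1]$ is also $S$. Applying $F$ to $X_\nu[1]\to S\to X_\nu[1]$ thus gives a non-zero endomorphism of $FX_\nu[1]$ in $\rad^\infty(\md A)$, for every $\nu\in k$. This contradicts (a). So $A$ is tame, and the claim on fibres follows from (\ref{lifting}).

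(b) implies (c). By (\ref{CB}), almost all indecomposables of dimension $d$ lie in homogeneous tubes whose mouth is a brick.

(c) implies (a). This is clear.
\end{proof}

\begin{examples}\label{examples}
(a) Cycle-finite algebras, algebras all of whose components are generalized standard, and loop-finite algebras are almost loop-finite.

(b) Add to the Kronecker quiver $1\rightrightarrows2$ an arrow $2\to1$, and let $A$ be the resulting radical square zero algebra. Its indecomposables are the Kronecker modules and a uniserial module $Y$ with top $S_2$ and socle $S_1$. The tubes of the Kronecker algebra remain components and all other indecomposables are bricks, so $A$ is loop-finite. It is not cycle-finite, because of the cycle $S_2\to M_\nu\to S_1\to Y\to S_2$. The generic module is sincere but not faithful. This is why we use quotients by annihilators rather than support algebras.

(c) Let $B$ be the gentle algebra with arrows $a,c:1\to2$ and $b,d:2\to3$, bound by $da=0=bc$ (compare \cite{BD11}). The band formed by the paths $ba$ and $dc$ gives a family of bricks of dimension vector $(1,2,1)$, and its generic module is faithful. Yet $B$ is neither tame concealed nor tubular, since it has three simple modules and more than one generic module. So the second alternative of (\ref{dichotomy}) does occur.
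\end{examples}

\section{The order attached to a generic brick}\label{order}

Throughout this section, $A$ is tame and $G$ is a generic module of endolength $d$, \emph{infinitely many of whose fibres are bricks}. We put $B=A/\ann G$ and $L=L_G$, and we work in $\md B$.

The stability argument in part (b) of the next lemma is well known; see for instance \cite{CKW}.

\begin{lemma}\label{theta}
There are a cofinite set $U$ of points and a function $\theta$ on $\md B$, additive on short exact sequences, such that the following hold for all $\nu\in U$ and $X\in\md B$.
\begin{enumerate}
\item[(a)] $\theta(X)=[M_\nu,X]-[X,M_\nu]$.
\item[(b)] $M_\nu$ is a brick, and $\theta(N)<0$ for every submodule $0\ne N\subsetneq M_\nu$. Moreover, $\Hom(M_\nu,M_{\nu'})=0$ for $\nu'\in U\setminus\{\nu\}$.
\item[(c)] $\Hom(DB,M_\nu)=0=\Hom(M_\nu,B)$. Hence $\pd M_\nu\le1$, $\id M_\nu\le1$, and
\[
\Ext^1(M_\nu,X)\cong D\Hom(X,M_\nu),\qquad \Ext^1(X,M_\nu)\cong D\Hom(M_\nu,X).
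\]
\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity, there is a cofinite set $U$ on which $M_\nu$ is a brick and on which $[M_\nu,S]$ and $[S,M_\nu]$ are constant for each simple module $S$.

(a). Since $\tau M_\nu\cong M_\nu$, the right-hand side is additive in $X$ by \eqref{AR}. Its values on simple modules do not depend on $\nu\in U$.

(b). As $M_\nu$ is a brick, $\Hom(M_\nu,N)=0$. So $\theta(N)=-[N,M_\nu]<0$, whereas $\theta(M_\nu)=0$. Let $N'$ be the image of a non-zero morphism $M_\nu\to M_{\nu'}$. Then $\theta(N')\le0$, with equality only if the morphism is surjective. Also $\theta(N')\ge0$, with equality only if it is injective. So the morphism is invertible and $\nu=\nu'$.

(c). Some finite direct sum of fibres $M_{\nu'}$, with $\nu'\in U\setminus\{\nu\}$, is faithful. It generates $DB$ and cogenerates $B$, so the claim follows from (b).
\end{proof}

Fix $\lambda\in U$, put $M=M_\lambda$, and let
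\[
0\to P_1\xrightarrow{\ \sigma\ }P_0\to M\to0
\]
be a minimal projective resolution. Let $B\to\La$ be the universal localization of $B$ at $\sigma$, see \cite[Chapter 4]{Scho}. The $k$-algebra $\La$ is finitely generated, since it is generated by $B$ and the entries of an inverse of $\sigma$. The map $B\to\La$ is a ring epimorphism, so every $B$-linear map between $\La$-modules is $\La$-linear.

A $B$-module $X$, of any dimension, is a $\La$-module if and only if $\Hom(\sigma,X)$ is bijective, that is,
\[
\Hom(M,X)=0=\Ext^1(M,X).
\]
In particular, $M_\nu$ is a $\La$-module for each $\nu\in U\setminus\{\lambda\}$. Also, $\theta$ vanishes on all finite dimensional $\La$-modules.

The situation is symmetric. Indeed, $\Hom(\sigma,B)$ is injective by (\ref{theta})(c), and its cokernel is $D\tau M\cong DM$. So the right $\La$-modules are described in the same way, with $DM$ in place of $M$.

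\begin{lemma}\label{reflection}
Let $X\in\md B$ satisfy $\Hom(M,X)=0$. Then $X\to\La\otimes_BX$ is injective, and $\La\otimes_BX$ is the union of a chain $X=X_0\subseteq X_1\subseteq\cdots$ in $\md B$ with $X_{n+1}/X_n\in\add M$. The same holds for right modules, with $DM$ in place of $M$.
\end{lemma}

\begin{proof}
Suppose that $X_n$ has been constructed and that $\Hom(M,X_n)=0$. Since $\End M=k$, there is an extension $0\to X_n\to X_{n+1}\to M^r\to0$ whose connecting map $\Hom(M,M^r)\to\Ext^1(M,X_n)$ is bijective. Then $\Hom(M,X_{n+1})=0$, and the map $\Ext^1(M,X_n)\to\Ext^1(M,X_{n+1})$ is zero.

The functors $\Hom(M,-)$ and $\Ext^1(M,-)$ commute with direct limits, so $X_\infty=\bigcup X_n$ is a $\La$-module. For every $\La$-module $W$, each restriction map $\Hom(X_{n+1},W)\to\Hom(X_n,W)$ is bijective. Thus $X\to X_\infty$ has the universal property of $X\to\La\otimes_BX$.
\end{proof}

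The lemma applies to $X=B$. So $\La$ is the union of a chain $B=B_0\subseteq B_1\subseteq\cdots$ of left $B$-modules of projective dimension at most one. In particular, $\La$ has flat dimension at most one as a left $B$-module.

\begin{prop}\label{isorder}
The algebra $\La$ is prime. Its centre $Z$ is a finitely generated domain of Krull dimension one, and $\La$ is a finitely generated torsion-free $Z$-module. Moreover, $G$ is a $\La$-module on which the non-zero elements of $Z$ act bijectively.
\end{prop}

\begin{proof}
Let $R'$ be the localization of $R$ whose points are $U\setminus\{\lambda\}$, and put $L'=L\otimes_RR'$. The map $\Hom(\sigma,L')$ between finitely generated free $R'$-modules is bijective modulo every maximal ideal, hence bijective. So $L'$ is a $\La$-$R'$-bimodule, and we obtain a homomorphism
\[
\varphi:\La\to\End_{R'}(L')\cong\Mat_d(R').
\]

We first show that $\mathfrak a=\ker\varphi$ is zero. Otherwise $N=\mathfrak a\cap B_n$ is non-zero for some $n$. Since $L'$ is a faithful $B$-module, $\mathfrak a\cap B=0$. So $N$ embeds in $B_n/B$, which is filtered by copies of $M$. Thus $\Hom(N,M)\ne0$. On the other hand, $\Hom(M,N)=0$ because $N\subseteq\La$. Therefore $\theta(N)<0$.

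Choose $\nu\in U\setminus\{\lambda\}$. By (\ref{theta})(a), there is a non-zero morphism $f:N\to M_\nu$. The module $B_n/N$ embeds in $(L')^d$, hence in a product of fibres $M_{\nu'}$ with $\nu'\in U\setminus\{\nu\}$. So $\Hom(M_\nu,B_n/N)=0$, and $\Ext^1(B_n/N,M_\nu)=0$ by (\ref{theta})(c). Consequently $f$ extends to $B_n$. Since $M_\nu$ is a $\La$-module, it extends further to a morphism $g:\La\to M_\nu$, which is $\La$-linear. But $\mathfrak a$ annihilates $L'$, hence also $M_\nu$. So $g(\mathfrak a)=\mathfrak a\,g(1)=0$, which contradicts $f\ne0$.

Next, $\theta$ vanishes on every $\La$-submodule of $M_\nu$. By (\ref{theta})(b), $M_\nu$ is therefore a simple $\La$-module, and $\La\to\End_k(M_\nu)$ is surjective by Burnside's theorem. So $\varphi(\La)$ contains $d^2$ matrices which are linearly independent modulo $x-\nu$. Hence $\varphi(\La)$ spans $\Mat_d(k(x))$ over $k(x)$. It follows that $\La$ is prime and that $\varphi(Z)$ consists of scalar matrices. Thus $Z$ is a domain, $\La$ is torsion-free over $Z$, and non-zero elements of $Z$ act bijectively on $G\cong L'\otimes_{R'}k(x)$.

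Finally, $\La$ is infinite dimensional, as it has infinitely many simple modules. It is finitely generated and embeds in $\Mat_d(R')$, so its Gelfand-Kirillov dimension is one. By the theorem of Small and Warfield \cite{SW}, a finitely generated prime algebra of Gelfand-Kirillov dimension one is a finite module over its centre. Then $Z$ is finitely generated by the Artin-Tate lemma. It has Krull dimension one, being infinite dimensional and contained in $R'$.
\end{proof}

We write $Q$ for the algebra obtained from $\La$ by inverting the non-zero elements of $Z$. It is prime and finite dimensional over a field, hence simple artinian.

As a by-product we recover a result of Bautista, P\'erez and Salmer\'on \cite{BPS}; see also \cite{Schlegel}. It shows that the hypothesis of this section just says that $G$ is a brick.

\begin{cor}\label{genbrick}
A generic module over a tame algebra is a brick if and only if infinitely many of its fibres are bricks, and then almost all of them are.
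\end{cor}

\begin{proof}
If infinitely many fibres are bricks, then $G$ is a $Q$-module by (\ref{isorder}), and $\End_A(G)=\End_Q(G)$. As $G$ is indecomposable, it is simple over $Q$, hence a brick.

Conversely, let $G$ be a generic brick. It has the same finite dimension over the division ring $\End_A(G)$ as over the subfield $k(x)$. So $\End_A(G)=k(x)$. By semicontinuity, $\End(M_\nu)=k$ for almost all $\nu$.
\end{proof}

\section{Those generic bricks which come from concealed canonical algebras}\label{dich}

We keep the notation of Section \ref{order}. The two alternatives of our dichotomy correspond to whether or not $\La$ is hereditary.

\subsection{The hereditary case}

\begin{lemma}\label{pdone}
Assume that $\La$ is hereditary. If $X\in\md B$ and $\Hom(M,X)=0$, then $\pd X\le1$.
\end{lemma}

\begin{proof}
Let $N$ be a submodule of a finitely generated projective right $B$-module $P$. It suffices to show that $\Tor_1^B(N,X)=0$.

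We claim that the right $\La$-module $N\otimes_B\La$ is projective. Let $W$ be its $Z$-torsion submodule, which is a finite dimensional $\La$-module. Then $\Ext^1(DM,W)=0$, so $\Hom(W,DM)=0$ by (\ref{theta})(c) and duality. Also $\Hom(DM,N)=0$, because $\Hom(DB,M)=0$. By (\ref{reflection}), $N\otimes_B\La$ is thus the union of a chain $N=N_0\subseteq N_1\subseteq\cdots$ with factors in $\add DM$. The module $W$ lies in some $N_n$ and has no non-zero map to $N_n/N$. So $W\subseteq N$.

The composite $W\subseteq N\subseteq P\subseteq P\otimes_B\La$ is a $B$-linear map between $\La$-modules, hence $\La$-linear. Its target is torsion-free, so $W=0$. Therefore $N\otimes_B\La$ embeds in a finitely generated $Q$-module, hence in a free $Q$-module. After clearing denominators, it embeds in a free $\La$-module. Since $\La$ is hereditary, the claim follows.

Put $X_\infty=\La\otimes_BX$. For $i\ge1$ we have $\Tor_i^B(N,\La)\cong\Tor_{i+1}^B(P/N,\La)=0$. So tensoring a projective resolution of $N$ with $\La$ gives a projective resolution of $N\otimes_B\La$, and
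\[
\Tor_1^B(N,X_\infty)\cong\Tor_1^\La(N\otimes_B\La,X_\infty)=0.
\]
By (\ref{reflection}), $X$ is a submodule of $X_\infty$, and $X_\infty/X$ has flat dimension at most one. The exact sequence
\[
\Tor_2^B(N,X_\infty/X)\to\Tor_1^B(N,X)\to\Tor_1^B(N,X_\infty)
\]
now finishes the proof.
\end{proof}

\begin{prop}\label{hereditary}
If $\La$ is hereditary, then $B$ is tame concealed or tubular.
\end{prop}

\begin{proof}
The tube $\T$ formed by the $M[j]$ is a faithful stable tube of $\Gamma(\md B)$. In particular, $B$ is connected. As $B$ is tame, it suffices by (\ref{RS}) to show that $\T$ has no external short path.

Let $\mathcal G$ be the class of modules having a filtration whose factors are quotients of $M$. It is closed under quotients and extensions. So every module $Y$ has a largest submodule $tY$ in $\mathcal G$, and $\Hom(M,Y/tY)=0$. Then $\Ext^1(Y/tY,M)=0$ by (\ref{theta})(c), and $\pd Y/tY\le1$ by (\ref{pdone}). Hence $\Ext^1(Y/tY,-)$ vanishes on the quotients of $M$, and so on $\mathcal G$. Thus $tY$ is a direct summand of $Y$.

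We also need to know that the only non-zero submodules of $M[j]$ lying in $\mathcal G$ are the $M[i]$. First, every non-zero morphism $M\to M[j]$ has image $M[1]$. Otherwise, by induction on $j$, its composite with $M[j]\to M[j]/M[1]\cong M[j-1]$ would have image $M[2]/M[1]$, and it would split the projection $M[2]\to M$. So a non-zero submodule of $M[j]$ in $\mathcal G$ contains $M[1]$. We conclude by induction, passing to $M[j]/M[1]$.

Now suppose that $Y$ is the middle term of an external short path of $\T$. The modules of $\T$ are filtered by $M$, so $\Hom(M,Y)\ne0$ and there is a non-zero morphism $f:Y\to M$. Since $Y$ is indecomposable, $Y=tY$ lies in $\mathcal G$. By (\ref{lifting}), for each $j$ we can write $f=\pi_jg$ with $g:Y\to M[j]$. The image of $g$ lies in $\mathcal G$ and is not contained in $\ker\pi_j=M[j-1]$. So $g$ is surjective. This is impossible for large $j$.
\end{proof}

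\subsection{The non-hereditary case}

Consider the following three orders:
\[
C_1=k[[\alpha,\beta]]/(\alpha\beta),\qquad
C_2=k\langle\!\langle\alpha,\beta\rangle\!\rangle/(\alpha^2,\beta^2),\qquad
C_3=\begin{pmatrix}k[[s]]&s\,k[[s]]\\ s\,k[[s]]&k[[s]]\end{pmatrix}.
\]

\begin{lemma}\label{corner}
A nodal complete order $\Omega$ which is not hereditary has an idempotent $e$ such that $e\Omega e$ is isomorphic to $C_1$, $C_2$ or $C_3$.
\end{lemma}

\begin{proof}
Let $H$ be as in the definition, and put $J=\rad\Omega=\rad H$. Choose orthogonal primitive idempotents $e_1,\dots,e_n$ of $\Omega$ representing the isomorphism classes of indecomposable projectives, and let $f$ be their sum. The semisimple algebra $\bar H=f(H/J)f$ contains $f(\Omega/J)f=k^n$. The length of $He_i/Je_i$ over $\Omega$ is $\dim\bar He_i$, so $\dim\bar He_i\le2$. If all these dimensions were one, we would have $fHf=f\Omega f$, whence $H=\Omega$. So $\dim\bar He_i=2$ for some $i$.

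Suppose first that $\bar He_i$ is a sum of two one-dimensional modules, and put $e=e_i$. Then $e\bar He=k\times k$. So the hereditary order $eHe$ is either $k[[\alpha]]\times k[[\beta]]$ or the completed path algebra of an oriented cycle with two arrows $\alpha,\beta$. Accordingly, $e\Omega e=ke+\rad(eHe)$ is $C_1$ or $C_2$.

Otherwise $\bar He_i$ is simple, and $e_i$ is an idempotent of rank one in a block $\Mat_2(k)$ of $\bar H$. Some other $e_{i'}$ has a non-zero component in this block. Since $\dim\bar He_{i'}\le2$, it is the complementary idempotent of the block. Put $e=e_i+e_{i'}$. Then $eHe\cong\Mat_2(k[[s]])$, with $e_i$ and $e_{i'}$ as the diagonal matrix units. Hence $e\Omega e\cong C_3$.
\end{proof}

\begin{lemma}\label{bands}
Let $C$ be one of $C_1,C_2,C_3$.
\begin{enumerate}
\item[(a)] For $m\ge2$, the algebra $C/\rad^4C$ has at least $(2^m-2^{m/2+1})/m$ families of rank at most $6m$ whose fibres, taken all together, are indecomposable and pairwise non-isomorphic.
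\item[(b)] There are infinitely many pairwise non-isomorphic indecomposable $C$-modules of the same finite dimension, with a non-zero morphism from each to each.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). For $C_1$ and $C_2$, the quotient is a string algebra. In $C_3$, put
\[
\varepsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\alpha=s\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Then $\alpha^2=0$ and $\alpha\varepsilon\alpha=s\alpha$. These elements generate $C_3/\rad^4C_3$, which has dimension $14$. Comparing dimensions gives
\[
C_3/\rad^4C_3\cong k\langle\alpha,\varepsilon\rangle/(\alpha^2,\ \varepsilon^2-\varepsilon,\ \alpha\varepsilon\alpha\varepsilon\alpha\varepsilon\alpha).
\]
This is a clannish algebra with special loop $\varepsilon$.

We use the classification of modules over string and clannish algebras \cite{BR,CB89}. Bands are primitive cyclic words, taken up to inversion. Each band which is not a rotation of its inverse gives a family whose rank is the length of the band. The fibres of all these families are indecomposable and pairwise non-isomorphic.

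Define words $u$ and $v$ as follows, where $\varepsilon^*$ is the special letter:
\[
\begin{array}{lll}
C_1:&u=\alpha\beta^{-1},&v=\alpha\alpha\beta^{-1};\\
C_2:&u=\alpha\beta^{-1},&v=\alpha\beta\alpha\beta^{-1};\\
C_3:&u=\alpha\varepsilon^*\alpha^{-1}\varepsilon^*,&v=\alpha\varepsilon^*\alpha\varepsilon^*\alpha^{-1}\varepsilon^*.
\end{array}
\]
Every cyclic word in $u$ and $v$ avoids the relations. Each of $u,v$ contains exactly one inverse letter, so the decomposition of such a word into blocks $u,v$ is unique.

A primitive binary necklace of length $m\ge2$ therefore gives a band of length at most $6m$. This band contains $v$, so it has more letters $\alpha$ than $\alpha^{-1}$. Hence it is not a rotation of its own inverse, nor of the inverse of another such band. Finally, there are at least $(2^m-2^{m/2+1})/m$ primitive binary necklaces of length $m$.

(b). The separated quiver of $C/\rad^2C$ is the Kronecker quiver for $C_1$ and $C_2$, and has type $\widetilde{\mathbb A}_3$ for $C_3$. Its indecomposable representations of dimension one at every vertex give infinitely many indecomposable $C$-modules of the same dimension. The top and the socle of each of them are isomorphic to $C/\rad C$.
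\end{proof}

\begin{prop}\label{singular}
If $\La$ is not hereditary, then $A$ and $B$ have exponential growth, and $B$ has a generic module which is not a brick.
\end{prop}

\begin{proof}
By Noether normalization, choose $t\in Z$ such that $Z$ is finite over $k[t]$ and the extension of fraction fields is separable. Then $\La$ is a $k[t]$-order in the separable $k(t)$-algebra $Q$. Being hereditary can be tested on completions \cite[\S40]{Reiner}. So, after adding a constant to $t$, the complete order $\Omega=\La\otimes_{k[t]}k[[t]]$ is not hereditary.

A finite dimensional $\Omega$-module is a module over $\Omega/t^n\Omega=\La/t^n\La$ for some $n$. Hence restriction of scalars is a fully faithful functor from the finite dimensional $\Omega$-modules to $\md B$. As $B$ is not wild, $\Omega$ is nodal by (\ref{Drozd}).

Choose $e$ as in (\ref{corner}) and put $C=e\Omega e$. The right $C$-module $\Omega e$ is finitely generated, say by $c$ elements. The functor
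\[
\Phi=\Omega e\otimes_C-
\]
from finite dimensional $C$-modules to $\md B$ is fully faithful, and $\dim\Phi X\le c\dim X$.

Let $W$ be one of the families of (\ref{bands})(a), defined over $R$ say. Then $\Omega e\otimes_CW$ is generated over $R$ by at most $6cm$ elements. After inverting a polynomial, it is a family of $B$-modules whose fibres are the images under $\Phi$ of fibres of $W$. Now (\ref{count}) gives
\[
\sum_{n\le6cm}\mu_B(n)\ge\frac{2^m-2^{m/2+1}}{m}\qquad\text{for all }m\ge2,
\]
and the same bound holds for $A$. So both algebras have exponential growth.

Suppose finally that every generic $B$-module is a brick. Apply $\Phi$ to the modules of (\ref{bands})(b). We obtain infinitely many indecomposables of bounded dimension, with a non-zero morphism from each to each. By (\ref{CB}), infinitely many of them have the form $M'_\nu[j]$, where the $M'_\nu$ are the fibres of a single generic module. Since $j$ is bounded, infinitely many points $\nu$ occur. By (\ref{genbrick}) and (\ref{theta})(b), two of these modules are then orthogonal, a contradiction.
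\end{proof}

\subsection{The dichotomy}

One more lemma allows us to start from any generalized standard stable tube, homogeneous or not.

\begin{lemma}\label{tube}
Let $A$ be tame, and let $\T$ be a generalized standard stable tube of $\Gamma(\md A)$. Then $\ann\T$ is the annihilator of a generic brick.
\end{lemma}

\begin{proof}
We work over $B=A/\ann\T$, for which $\T$ is a faithful generalized standard stable tube. Some module of $\add\T$ generates $DB$ and cogenerates $B$. A morphism between modules of $\T$ which factors through a projective or an injective lies in the infinite radical, so it is zero. Hence $\Hom(DB,X)=0=\Hom(X,B)$ for all $X$ in $\T$, and the modules of $\T$ have projective dimension at most one.

Let $E_1,\dots,E_r$ be the modules on the mouth, and let $N\in\T$ have quasi-length $r$. The modules filtered by the orthogonal bricks $E_i$ form an abelian category whose simple objects are the $E_i$ \cite{R76}. In this category $N$ is indecomposable and has each $E_i$ exactly once as a composition factor. So $N$ is a brick. Let $0\to P_1\to P_0\to N\to0$ be a projective resolution, and put $\theta(X)=[P_0,X]-[P_1,X]$. Then
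\[
\theta(X)=\sum_i\bigl([E_i,X]-\dim\Ext^1(E_i,X)\bigr)=\sum_i\bigl([E_i,X]-[X,E_i]\bigr).
\]
In particular, $\theta(N)=0$.

The injective maps $P_1\to P_0$ whose cokernel is a brick form a non-empty open subset of $\Hom(P_1,P_0)$. Two of them have isomorphic cokernels if and only if they lie in the same orbit of $\Aut P_1\times\Aut P_0$. The stabilizer of such a map has dimension $1+[P_0,P_1]$. So its orbit has codimension
\[
[P_1,P_0]-[P_1,P_1]-[P_0,P_0]+[P_0,P_1]+1=1-\theta(N)=1.
\]
Thus infinitely many bricks have a projective resolution with terms $P_1,P_0$. By (\ref{CB}), infinitely many of them are fibres $M_\nu$ of a single generic $B$-module $G$, and $G$ is a brick by (\ref{genbrick}). For these fibres, $\theta(X)=[M_\nu,X]-[X,M_\nu]$. Fix one of them with $\nu$ in the set $U$ given by (\ref{theta}).

It remains to see that $I=\ann_BG$ is zero. Suppose not. As a left module, $I\subseteq B$ receives no non-zero map from any $E_i$. It embeds in a module filtered by the $E_i$, so it has a non-zero map to one of them. Hence $\theta(I)<0$, and there is a non-zero morphism $f:I\to M_\nu$.

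Now $B/I$ is cogenerated by the $M_{\nu'}$ with $\nu'\in U\setminus\{\nu\}$. So $\Hom(M_\nu,B/I)=0$, and therefore $\Ext_B^1(B/I,M_\nu)=0$. Thus $f$ extends to a morphism $g:B\to M_\nu$. Then $f(I)=I\,g(1)=0$, a contradiction.
\end{proof}

\begin{thm}\label{dichotomy}
Let $A$ be a tame algebra, and let $I$ be the annihilator of a generic brick or of a generalized standard stable tube of $\Gamma(\md A)$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $A/I$ is tame concealed or tubular.
\item[(b)] Both $A/I$ and $A$ have exponential growth, and both have a generic module which is not a brick.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{tube}), we may assume that $I=\ann G$ for a generic brick $G$. By (\ref{genbrick}), Section \ref{order} applies to $G$. If $\La$ is hereditary, then (a) holds by (\ref{hereditary}). If not, then (b) holds by (\ref{singular}). The two cases exclude each other by (\ref{tubular}).
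\end{proof}

\section{Growth, bricks and the infinite radical}\label{growth}

To pass from one family to all of them, we need a finiteness statement.

\begin{lemma}\label{finite}
A tame algebra $A$ has only finitely many ideals $I$ such that $A/I$ is tame concealed or tubular.
\end{lemma}

\begin{proof}
The Cartan matrices of these quotients have size and entries bounded by $\dim A$. So only finitely many Euler forms occur. By (\ref{tubular})(b), there is then an integer $d_0$ such that every such quotient $A/I$ has infinitely many sincere indecomposables of some dimension at most $d_0$.

By (\ref{CB}), one of these modules lies in a tube attached to a generic $A/I$-module $G$ of endolength at most $d_0$. This tube is sincere, hence faithful by (\ref{tubular})(a). So $I=\ann_AG$. Since $A$ has only finitely many generic modules of endolength at most $d_0$, the lemma follows.
\end{proof}

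We can now characterize the almost loop-finite algebras.

\begin{thm}\label{main}
The following are equivalent for an algebra $A$.
\begin{enumerate}
\item[(a)] $A$ is almost loop-finite.
\item[(b)] For each $d$, almost all indecomposables of dimension $d$ lie in generalized standard components.
\item[(c)] $A$ is tame, and every generic $A$-module is a brick.
\item[(d)] $A$ has finitely many quotients $B_1,\dots,B_m$, each tame concealed or tubular, such that for each $d$ almost all indecomposable $A$-modules of dimension $d$ are modules over some $B_i$.
\end{enumerate}
If these conditions hold, then $A$ has linear growth, and it is domestic if and only if it has no tubular quotient.
\end{thm}

\begin{proof}
The equivalence of (a), (b) and (c) follows from (\ref{first}) and (\ref{genbrick}).

(c) implies (d). Let $G$ be a generic module. The second alternative of (\ref{dichotomy}) is excluded by (c), so $A/\ann G$ is tame concealed or tubular. By (\ref{finite}), there are only finitely many such quotients. Now apply (\ref{CB})(c).

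(d) implies (c). Clearly $A$ is tame. Let $G$ be a generic module. Infinitely many of its fibres are modules over the same $B_i$, so $G$ and all its tubes are defined over $B_i$. Thus each fibre lies on the mouth of a stable tube of $\Gamma(\md B_i)$, and is a brick by (\ref{tubular})(a). By (\ref{genbrick}), $G$ is a brick.

Under (d), we have $\mu_A(d)\le\sum_i\mu_{B_i}(d)$. Also $\mu_B(d)\le\mu_A(d)$ for every quotient $B$ of $A$. The last assertions now follow from (\ref{tubular})(c) and (d).
\end{proof}

\begin{cor}\label{loop}
If $\rad^\infty(M,M)=0$ for every indecomposable $A$-module $M$, then $A$ is tame of linear growth. Moreover, every generic $A$-module is defined over one of finitely many tame concealed or tubular quotients of $A$. \qed
\end{cor}

The dichotomy also gives information on algebras which are not almost loop-finite. Compare \cite{MP}, where bricks are studied by means of generalized standard components.

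\begin{cor}\label{bricks}
Let $A$ be a tame algebra which does not have exponential growth, for instance an algebra of polynomial growth.
\begin{enumerate}
\item[(a)] $A$ has finitely many tame concealed or tubular quotients such that, in each dimension, almost all bricks are defined over one of them. In particular, almost all bricks of dimension $d$ lie in $O(d)$ families.
\item[(b)] $A$ has infinitely many bricks of some fixed dimension if and only if it has a tame concealed quotient.
\end{enumerate}
\end{cor}

\begin{proof}
(a). The module $M_\nu[j]$ is not a brick when $j\ge2$. So by (\ref{CB}) and (\ref{genbrick}), almost all bricks of dimension $d$ are fibres of generic bricks. Apply (\ref{dichotomy}), (\ref{finite}) and (\ref{tubular}).

(b). The necessity follows from (a) and (\ref{tubular})(d). Conversely, a tame concealed algebra has infinitely many bricks of the same dimension, on the mouths of its homogeneous tubes.
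\end{proof}

Our last theorem extends the criterion of \cite[(5.1)]{Sk95} for cycle-finite algebras, which is the one used at the end of \cite{Smith}. Cycles between different components are now allowed.

\begin{thm}\label{standard}
Assume that every component of $\Gamma(\md A)$ is generalized standard. Then $A$ has linear growth. All but finitely many components are stable tubes, and each stable tube is a tube of one of finitely many tame concealed or tubular quotients of $A$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is domestic.
\item[(b)] $A$ has no tubular quotient.
\item[(c)] $\rad^\infty(\md A)$ is nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{main}), $A$ has linear growth and (a) is equivalent to (b). Over any algebra, all but finitely many generalized standard components are stable tubes \cite[(3.6)]{Sk94a}. If $\T$ is a stable tube, then $A/\ann\T$ is tame concealed or tubular by (\ref{dichotomy}). There are finitely many such quotients by (\ref{finite}).

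(c) implies (b). This follows from (\ref{tubular})(d), since the infinite radical of a quotient is contained in that of $A$.

(b) implies (c). Let $s$ be the number of components which are not stable tubes, and let $m$ be the number of tame concealed quotients of $A$. Suppose that $(\rad^\infty(\md A))^n\ne0$. Then there is a sequence
\[
X_0\to X_1\to\cdots\to X_n
\]
of morphisms in $\rad^\infty(\md A)$ between indecomposables, with non-zero composite. For $i<j$ we have $\rad^\infty(X_i,X_j)\ne0$, so the $X_i$ lie in pairwise different components. By (\ref{tubular})(c), no two of them lie in different tubes of the same tame concealed quotient. Hence $n+1\le s+m$, and so $(\rad^\infty(\md A))^{s+m}=0$.
\end{proof}

Our argument needs a brick in order to produce an order, and it gives no information on the non-periodic components of a loop-finite algebra. We therefore leave two questions open.

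\begin{prob}
Does every tame algebra have either linear or exponential growth? By (\ref{bricks}), only the generic modules which are not bricks remain to be counted.
\end{prob}

\begin{prob}
Is the infinite radical of a domestic loop-finite algebra always nilpotent?
\end{prob}

\end{document}
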